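\documentclass{amsart}
\usepackage{geometry,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}_0}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\hP}{\widehat{P}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}

\title[The size of the jump of the Newton number]{Arnold's monotonicity problem: the size of the jump of the Newton number for hypersurfaces and complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Adding a lattice point $P$ under a convenient Newton polyhedron can only lower its Newton number. We determine the size of this jump, up to factors depending only on the dimension, for hypersurfaces and complete intersections in any number of variables. It is comparable to the total volume of certain explicitly described simplices in a triangulation of the added region. Moreover, if $P$ has $c$ zero coordinates, the jump is at least $2^{-c}$ times the normalized volume of the full-dimensional simplices that are not pyramids of height one over a coordinate hyperplane. This constant is optimal. The case of zero jump solves Arnold's problem 1982-16 for complete intersections.
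\end{abstract}

\maketitle

\section{Introduction}

Let $f:(\mathbb{C}^n,0)\to(\mathbb{C},0)$ be a generic germ with a convenient Newton polyhedron $\Gamma$. Kouchnirenko \cite{Kou} showed that its Milnor number is the \emph{Newton number}
\[ \nu(\Gamma)=n!\,V_n-(n-1)!\,V_{n-1}+\dots+(-1)^nV_0 , \]
where $V_i$ is the total volume under $\Gamma$ in the $i$-dimensional coordinate subspaces. Likewise, the Milnor number of a generic complete intersection $f_1=\dots=f_p=0$ with convenient Newton polyhedra is their \emph{mixed Newton number} $\nu(\Gamma_1,\dots,\Gamma_p)$, see \cite{Oka,Biv}.

Problem 1982-16 of V.~I.~Arnold \cite{Arn} concerns the fact that $\nu$ does not increase when $\Gamma$ is enlarged, which the alternating signs conceal. A combinatorial proof for all $n$ was given by M.~Furuya \cite{Fur}. S.~Brzostowski, T.~Krasi\'nski and J.~Walewska \cite{BKW} settled the case of equality for $n=3$: adding a lattice point preserves $\nu$ exactly when the added region is a pyramid of height one over a coordinate plane.

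M.~Leyton-\'Alvarez, H.~Mourtada and M.~Spivakovsky \cite{LMS} stated an analogous criterion for all $n$, and proposed the study of the same problem for mixed Newton numbers. F.~Selyanin \cite{Sel1} observed that the criterion is false for $n=4$. He gave a formula for $\nu$ with non-negative terms, reduced the question of equality in any dimension to the vanishing of local $h$-polynomials, and answered it explicitly for $n=4$ and partly for $n=5$. In \cite{Sel2} he classified the convex polytopes with zero Newton number.

Here we ask \emph{by how much} the Newton number drops, and we answer this for all $n$ and $p$. We triangulate the added region and call a simplex \emph{thick} if it passes a simple test on the coordinates of its vertices. Theorem~\ref{main} bounds the jump from above and from below by constant multiples of the volume of the thick simplices. It also gives the best possible lower bound in terms of the full-dimensional ones. Thus a small jump forces all but a small volume of the added region to consist of pyramids of height one. The jump is zero exactly when no simplex is thick, which answers the question from \cite{LMS} about mixed Newton numbers.

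The upper bound comes from a sign-reversing involution. The lower bound starts from the decomposition of volumes into box points and local $h$-polynomials, due to U.~Betke and P.~McMullen \cite{BM} and R.~Stanley \cite{Sta} and applied to Newton polyhedra in \cite{Stap,Sel1}. Our unit apices are a lattice version of the $U$-pyramids of M.~Larson, S.~Payne and A.~Stapledon \cite{LPS1,LPS2}. The idea of detecting a non-zero local $h$-polynomial by a toric intersection number is also theirs, and Claim~\ref{structure} is modelled on their non-vanishing theorem \cite[Theorem 4.1.3]{LPS1}. The new step, in Claims~\ref{few} and~\ref{many}, is a random choice of a linear function which makes a fixed proportion of such classes linearly independent.

\section{Polyhedra}\label{poly}

A \emph{Newton polyhedron} is a set $\conv(A+\R^n_{\ge0})$ with $\varnothing\ne A\subset\N^n$. It is \emph{convenient} if it meets every coordinate axis. Let $\Gamma=(\Gamma_1,\dots,\Gamma_p)$, $1\le p\le n$, be a tuple of convenient Newton polyhedra. Put $m=n+p$, let $e_1,\dots,e_m$ be the standard basis of $\R^m$, and identify $\R^n$ with $\spn(e_1,\dots,e_n)$. The \emph{Cayley polyhedron}
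\[ C=C(\Gamma)=\conv\bigcup_{k=1}^p(\Gamma_k+e_{n+k}) \]
lies in the hyperplane $H=\{a_{n+1}+\dots+a_m=1\}$. For $p=1$ it is just a copy of $\Gamma_1$. We define
\begin{equation}\label{defnu}
\nu(\Gamma)=\sum_{L\subset\{1,\dots,m\}}(-1)^{m-|L|}\Vol_L\bigl((\R^L_{\ge0}\cap H)\setminus C\bigr).
\end{equation}
Here $\R^L=\spn(e_j:j\in L)$, and $\Vol_L$ is the $(|L|-1)$-dimensional volume in $\R^L\cap H$, normalized to be $1$ on a unimodular simplex.

For $p=1$ this is the Newton number. If no $\Gamma_k$ contains $0$, it is the mixed Newton number of \cite{Oka,Biv}. Indeed, fix a non-empty set $I=L\cap\{1,\dots,n\}$. The volume in \eqref{defnu} is the sum of all normalized mixed covolumes of the polyhedra $\Gamma_k\cap\R^I$ with $n+k\in L$. The alternating sum retains those in which every $k$ occurs, with the sign $(-1)^{n-|I|}$. The terms with $I=\varnothing$ add up to $(-1)^{n-p+1}$.

Now let $P\in\N^n\setminus\Gamma_1$, and put
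\[ \Gamma^P=\bigl(\conv(\Gamma_1\cup\{P\}),\Gamma_2,\dots,\Gamma_p\bigr),\qquad \hP=P+e_{n+1}. \]
A face of $C$ is \emph{visible} if it is cut out by a linear form that is non-negative on $C$ and negative at $\hP$. Visible faces are compact, because $\hP+te_i\in C$ for $i\le n$ and large $t$.

Choose a finite set $\cA\subset C\cap\Z^m$ containing the vertices of $C$, and generic heights $h:\cA\to\R$. They induce a regular triangulation of every compact face of $C$ (see \cite[Chapter 2]{DRS}). We identify simplices with their vertex sets. Let $\cT$ be the set of all simplices $\{\hP\}\cup S$, where $S$ is empty or is a simplex of this triangulation lying in a visible face. The relative interiors of the members of $\cT$ partition $C(\Gamma^P)\setminus C$. We call $\cT$ a \emph{regular triangulation of the added region}.

The vertices of $\sigma\in\cT$ are linearly independent. The normalized volume $\Vol(\sigma)$, taken in the dimension of $\sigma$, is the order of the group
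\[ G(\sigma)=(\Z^m\cap\spn\sigma)/\Z\sigma . \]
Write $\supp\sigma=\{j: v_j>0\text{ for some }v\in\sigma\}$. A coordinate $j$ is \emph{private} to a vertex $b\in\sigma$ if $b$ is the only vertex of $\sigma$ with positive $j$-th coordinate. We say that
\begin{itemize}
\item $\sigma$ is \emph{covering} if it lies in no coordinate hyperplane of $\R^m$;
\item a vertex $b\ne\hP$ is a \emph{unit apex} of $\sigma$ if it has exactly one private coordinate $j$, and $b_j=1$;
\item $\sigma$ is \emph{thick} if it is covering and has no unit apex.
\end{itemize}
A full-dimensional simplex, that is, one with $m$ vertices, is thick unless it is a pyramid of height one whose base contains $\hP$ and lies in a coordinate hyperplane.

\section{The main Theorem}

One can pass from a tuple to any larger tuple by adding one vertex at a time, and $\nu$ is symmetric in the $\Gamma_k$. So it is enough to compare $\Gamma$ with $\Gamma^P$.

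\begin{theorem}\label{main}
Let $\Gamma_1,\dots,\Gamma_p\subset\R^n_{\ge0}$ be convenient Newton polyhedra not containing $0$. Let $P\in\N^n\setminus\Gamma_1$, with $P\neq0$ if $p>1$. Let $c$ be the number of zero coordinates of $P\in\N^n$, and put $q=c+p-1$. Take any regular triangulation $\cT$ of the added region. Denote by $W_{\mathrm{top}}$ the total normalized volume of its full-dimensional thick simplices, and by $W$ that of its inclusion-maximal thick simplices. Then
\begin{enumerate}
\item\label{it1} $\nu(\Gamma)-\nu(\Gamma^P)\ \ge\ 2^{-c}\,W_{\mathrm{top}}\ \ge\ 0$,
\item\label{it2} $\dfrac{W}{(q+1)!}\ \le\ \nu(\Gamma)-\nu(\Gamma^P)\ \le\ 2^q\,W$,
\item\label{it3} $\nu(\Gamma)=\nu(\Gamma^P)$ if and only if every covering simplex of $\cT$ has a unit apex.
\end{enumerate}
\end{theorem}

\begin{remark}
By item \ref{it3}, the absence of thick simplices does not depend on $\cT$. For $n=3$ and $p=1$ it is equivalent, by \cite{BKW}, to the whole region being one pyramid of height one. In general the apex and the base hyperplane vary from simplex to simplex.
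\end{remark}

\begin{example}
The constant $2^{-c}$ in item \ref{it1} is attained, with $p=1$, for every $n$ and every $0\le c\le n$. Take the polyhedron of
\[ x_1^d+\dots+x_{n-c}^d+x_{n-c+1}^2+\dots+x_n^2,\qquad d>n, \]
and $P=e_1+\dots+e_{n-c}$. The added region is a single thick simplex. Setting any one of the $c$ coordinates equal to zero halves its normalized volume. So the jump is $(1-\frac12)^c\,W_{\mathrm{top}}$. We do not know the best constants in item \ref{it2}.
\end{example}

\begin{example}
Simplices of lower dimension are needed in items \ref{it2} and \ref{it3}. For $xy+x^3+y^3+z^d$ with $d\ge3$ and $P=(0,0,d-1)$, the added region consists of two tetrahedra, each with the unit apex $(1,1,0)$. Their common triangle is thick, since in it this vertex has two private coordinates. Here $W_{\mathrm{top}}=0$, $W=1$, and the jump is $1$.
\end{example}

\begin{example}
Take the polyhedra of the space curve $x^3+y^2+z^7=z^2+x^5y+x^7+y^7=0$, and $P=(0,0,1)$. The weights of a visible face satisfy $w_z<\min(3w_x,2w_y)$, so $z^2$ is the only lowest monomial of the second equation. It gives a unit apex of every covering simplex. Hence the mixed Newton number is preserved, although the first hypersurface becomes smooth.
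\end{example}

\section{Proof of the Theorem}

Item \ref{it3} follows from item \ref{it2}. After some preparation we prove the upper bound, and then the two lower bounds together. Put
\[ \delta=\nu(\Gamma)-\nu(\Gamma^P),\qquad o=e_{n+1},\qquad J=\{j:\hP_j=0\}, \]
so that $|J|=q$. Call $\tau\in\cT$ \emph{massive} if $|\tau|=|\supp\tau|$, that is, if $\tau$ spans a coordinate subspace. By \eqref{defnu},
\begin{equation}\label{jump}
\delta=\sum_{\tau\in\cT\text{ massive}}(-1)^{m-|\tau|}\Vol(\tau).
\end{equation}

\medskip
\textbf{1. The dual polyhedron.} Let $d_ie_i$ be the vertex of $\Gamma_1$ on the $i$-th axis. Since $P\notin\Gamma_1$, the number $t=1-\sum_iP_i/d_i$ is positive, and
\begin{equation}\label{under}
\hP=t\,o+\sum_{i=1}^n\frac{P_i}{d_i}\,(d_ie_i+o).
\end{equation}
Suppose a linear form is non-negative on $\cA$ and negative at $\hP$. By \eqref{under} it is negative at $o$. It is then positive at $e_1,\dots,e_n$, and hence non-negative on $C$.

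Normalize such a form to be $-1$ at $\hP$ and add $a_{n+1}+\dots+a_m$. We see that the visible faces are cut out by the equations $u=1$, where $u$ runs over the linear forms with $u(\hP)=0$ and $u\ge1$ on $\cA$. In other words, they are the cells of the regular subdivision of the vector configuration $\cA$ in $\R^m/\R\hP$ with constant heights $-1$.

For small generic $\eta>0$, the heights $\eta h-1$ refine each of these cells to the triangulation given by $h$. So if
\[ y_v(u)=u(v)-1+\eta h(v),\qquad Q=\{u\in(\R^m)^*:\ u(\hP)=0,\ y_v(u)\ge0\text{ for all }v\in\cA\}, \]
then
\begin{equation}\label{dual}
\cT=\bigl\{\,\{\hP\}\cup\{v\in\cA:y_v(u)=0\}\ :\ u\in Q\,\bigr\}.
\end{equation}
For $\gamma\in\cT$, the simplices $\sigma\supset\gamma$ of $\cT$ generate a simplicial fan $\Sigma_\gamma$ in $\R^m/\spn\gamma$. Its support is the image of $\cone\cA$.

Call $\gamma$ \emph{central} if $o\in\spn\gamma$. Every massive simplex is central. Modulo the span of a central $\gamma$, both $o$ and $P$ vanish. So the image of $\cone\cA$ contains $e_1,\dots,e_n$, and it contains $-e_i$ whenever $P_i>0$. If $p>1$ there is such an $i$, and the vertex of $\Gamma_k$ on the $i$-th axis shows that the image contains $e_{n+k}$. Thus
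\begin{equation}\label{support}
\text{for central $\gamma$, the support of $\Sigma_\gamma$ is the image of $\R^m_{\ge0}$.}
\end{equation}
In particular, $\Sigma_\gamma$ is complete if $\gamma$ is central and covering.

\medskip
\textbf{2. The upper bound.} Let $\tau$ be massive and let $K$ be the complement of $\supp\tau$. By \eqref{support}, $\Sigma_\tau$ subdivides $\R^K_{\ge0}$. Exactly one of its cones contains $(1,\dots,1)$ in its relative interior. So there is a unique simplex $\sigma(\tau)\supset\tau$ in $\cT$ for which there exist numbers $t_v>0$ with
\begin{equation}\label{ones}
\sum_{v\in\sigma(\tau)\setminus\tau}t_v\,v_i=1\qquad\text{for all }i\in K .
\end{equation}
This simplex is covering.

Fix a covering simplex $\sigma$ that is not thick, and a unit apex $b$ of it with private coordinate $j$. We show that adding or removing $b$ is an involution on the set of massive $\tau$ with $\sigma(\tau)=\sigma$.

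Suppose $b\notin\tau$. Then $j\in K$ and $t_b=1$. If $b_i>0$ for some $i\in K\setminus\{j\}$, then $i$ is not private to $b$, so the sum in \eqref{ones} exceeds $1$. Hence $b_i=0$ for all these $i$. Therefore $\tau\cup\{b\}$ is massive, and \eqref{ones} holds for it with the same $\sigma$.

Suppose $b\in\tau$. Then $\tau\setminus\{b\}$ consists of $|\tau|-1$ independent vectors supported in $\supp\tau\setminus\{j\}$. So it is massive with exactly this support, and \eqref{ones} holds for it with the same $\sigma$ and $t_b=1$.

The involution reverses the sign in \eqref{jump}, and it preserves the volume because $b_j=1$. So only the terms with $\sigma(\tau)$ thick survive. Each such $\tau$ lies in a maximal thick simplex $\sigma$, and then $\Vol(\tau)\le\Vol(\sigma)$. A massive $\tau\subset\sigma$ is determined by its support, for which there are at most $2^q$ choices. Hence $\delta\le2^qW$.

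\medskip
\textbf{3. Box points and local $h$-numbers.} For central $\gamma$ put
\[ \ell(\gamma)=\sum_{\tau\supset\gamma\text{ massive}}(-1)^{m-|\tau|}. \]
Introduce a variable $x_v$ for each $v\notin\gamma$ with $\gamma\cup\{v\}\in\cT$, and write $x^F=\prod_{v\in F}x_v$. Let $R_\gamma$ be the quotient of $\mathbb{Q}[x_v]$ by the monomials $x^F$ with $\gamma\cup F\notin\cT$ and by the forms $\sum_v\lambda(v)x_v$, where $\lambda$ runs over the rational linear forms vanishing on $\gamma$. We use the following theorem of Stanley \cite{Sta}, in the relative version due to Athanasiadis (see \cite[Sections 1--3]{LPS2}):
\begin{equation}\label{stanley}
\ell(\gamma)=\dim_{\mathbb Q}I_\gamma,\qquad\text{where } I_\gamma=(x^F:\ \gamma\cup F\text{ is covering})\subset R_\gamma .
\end{equation}
The left side is the relative local $h$-polynomial evaluated at $1$, and $I_\gamma$ is the local face module. The system of parameters is special in the sense of \cite{LPS2}, because the coordinates outside $\supp\gamma$ are among the forms $\lambda$.

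That theorem is stated for a face of a triangulation of a simplex, or equivalently of $\R^m_{\ge0}$. To obtain one, give $\cA$ the heights $\eta h-1$, give $\hP$ the height $0$, and give all vectors $e_j\ne\hP$ large generic heights. By \eqref{support}, each $u(e_j)$ is bounded below on the face of $Q$ corresponding to $\gamma$. So in the resulting regular triangulation of $\R^m_{\ge0}$, the simplices containing $\gamma$ are exactly those of $\cT$.

For $\sigma\in\cT$ and $a\in\spn\sigma$ write $a=\sum_{v\in\sigma}\beta_v(a)v$. For $g\in G(\sigma)$, the coefficient $\beta_v(g)$ is defined in $\R/\Z$. If $\sigma$ is central, define the \emph{carrier} of $g$ to be the central simplex
\[ \gamma(g)=\{\hP\}\cup\{v\in\sigma:\ \beta_v(o)\ne0\ \text{ or }\ \beta_v(g)\ne0\}. \]
The elements of $G(\sigma)$ with carrier $\gamma$ lie in the subgroup $G(\gamma)$. So their number $N(\gamma)$ does not depend on $\sigma\supset\gamma$, and $\Vol(\sigma)$ is the sum of $N(\gamma)$ over all central $\gamma\subset\sigma$. Now \eqref{jump} becomes
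\begin{equation}\label{box}
\delta=\sum_{\gamma\text{ central}}N(\gamma)\,\ell(\gamma).
\end{equation}

We shall bound $\ell(\gamma)$ from below using the toric variety $X_\gamma$ of $\Sigma_\gamma$ (see \cite[Chapters 3 and 5]{Ful}). We identify invariant $\mathbb Q$-divisors with piecewise linear functions, so that effective divisors correspond to non-negative functions. Send $x_v$ to the function equal to $1$ at $v$ and to $0$ at the other vertices. This maps $R_\gamma$ to the rational Chow ring of $X_\gamma$. If $\sigma\supset\gamma$ is covering, the orbit closure $V(\sigma)\subset X_\gamma$ has the fan $\Sigma_\sigma$ and is complete. So the degree on $V(\sigma)$ is a linear functional on $R_\gamma$.

\medskip
\textbf{4. Maximal thick simplices.} For a thick $\sigma$, let $D(\sigma)$ be the set of its vertices $b\ne\hP$ with at least two private coordinates. A \emph{matching} is a set $M$ of disjoint two-element subsets of $J$. Put
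\[ E_M=\{a\in\R^m:\ a_j=a_{j'}\text{ for all }\{j,j'\}\in M\}. \]

\begin{claim}\label{structure}
Let $\sigma$ be a maximal thick simplex and $D=D(\sigma)$.
\begin{itemize}
\item[(a)] $\sigma$ is central.
\item[(b)] Every $b\in D$ has exactly two private coordinates $j,j'$, and $b_j=b_{j'}=1$. These pairs form a matching $M(\sigma)$, and $\spn\sigma=E_{M(\sigma)}$.
\item[(c)] If $\gamma\subset\sigma\setminus D$ is central, then $x^D\in R_\gamma$ has non-zero degree on $V(\sigma)$.
\end{itemize}
\end{claim}

\begin{proof}
(a) By \eqref{under}, the function $u\mapsto u(-o)$ is bounded below on $Q$. Minimize it on the face where $y_v=0$ for all $v\in\sigma\setminus\{\hP\}$. Linear programming duality and \eqref{dual} give a set $Z\subset\cA$ with $\sigma\cup Z\in\cT$ and
\[ -o\equiv\sum_{v\in Z}\mu_vv\pmod{\R\hP}, \]
where all $\mu_v$ are non-zero and $\mu_v>0$ for $v\notin\sigma$.

For $j\in J$ we get $\sum_{v\in Z}\mu_vv_j=0$. So if some vertex of $Z$ has positive $j$-th coordinate, then at least two do, and one of them lies in $\sigma$. Hence in $\sigma\cup Z$ the vertices of $Z$ have no private coordinates, while the other vertices different from $\hP$ keep those they had in $\sigma$. Thus $\sigma\cup Z$ is thick. By maximality $Z\subset\sigma$, so $o\in\spn\sigma$.

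(b) By (a), the fan $\Sigma_\sigma$ is complete. So every $\xi\in\R^m$ is congruent modulo $\spn\sigma$ to a unique vector $\widetilde\xi=\sum_{v\in\sigma'\setminus\sigma}t_vv$ with $\sigma\subset\sigma'\in\cT$ and all $t_v>0$.

If $\xi\notin\spn\sigma$, then $\sigma'\ne\sigma$, so $\sigma'$ has a unit apex $b$, with private coordinate $j$. We have $b\in\sigma$ because $\sigma$ is covering, and $b\in D$ because $\sigma$ is thick. The other coordinates private to $b$ in $\sigma$ are not private in $\sigma'$. This proves:
\begin{itemize}
\item[$(*)$] If $\xi\notin\spn\sigma$, then some $b\in D$ has a private coordinate $j$ such that $b_j=1$, $\widetilde\xi_j=0$, and $\widetilde\xi_l>0$ for all other private coordinates $l$ of $b$.
\end{itemize}
On the private coordinates of this $b$, the vector $\xi-\widetilde\xi$ agrees with a multiple of $b$, necessarily $\xi_jb$. So $\xi_l>\xi_jb_l$ for all these $l$.

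Apply this to $\xi=e_i$, where $i$ is private to a vertex of $D$. That vertex has a second private coordinate, so $e_i\notin\spn\sigma$. The inequality $\xi_l>\xi_jb_l\ge0$ forces $l=i$. Hence $b$ is the vertex to which $i$ is private, its private coordinates are exactly $i$ and $j$, and $b_j=1$. Exchanging $i$ and $j$ gives $b_i=1$.

It follows that $\spn\sigma\subset E_{M(\sigma)}$. For $\xi\notin\spn\sigma$ we have found a pair $\{j,l\}\in M(\sigma)$ with $\xi_l>\xi_j$. So the two spaces are equal.

(c) Let $b\in D$ have private coordinates $j,j'$. The relation $\sum_vv_jx_v=0$ shows that on $V(\sigma)$ the class $-x_b$ is given by the function $\xi\mapsto\widetilde\xi_j$. This function equals $A_b+B_b$, where
\[ A_b(\xi)=\max(\xi_j-\xi_{j'},0),\qquad B_b(\xi)=\min(\widetilde\xi_j,\widetilde\xi_{j'})\ge0 . \]
We compute the degree of $\prod_{b\in D}(A_b+B_b)$ on a refinement of $\Sigma_\sigma$ on whose cones all these functions are linear. By (b), the differences $\xi_j-\xi_{j'}$ are lattice coordinates on $\R^m/\spn\sigma$. They define a birational toric morphism to $(\mathbb P^1)^D$, and $A_b$ is the pull-back of a point of the $b$-th factor. So $\prod_{b\in D}A_b$ has degree $1$.

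Now let $\varnothing\ne D'\subset D$. The class $\prod_{b\notin D'}A_b$ is represented by a general fibre of the map to $(\mathbb P^1)^{D\setminus D'}$. This fibre meets only orbits whose cones lie in the subspace where $\xi_j=\xi_{j'}$ for all $b\notin D'$. Apply $(*)$ to a relative interior point of such a non-zero cone. The resulting $b$ lies in $D'$, and $B_b$ vanishes at that point, hence on the whole cone. So the effective divisors $B_b$, $b\in D'$, have no common point on the fibre, and $\prod_{b\notin D'}A_b\prod_{b\in D'}B_b$ has degree $0$. Hence $x^D$ has degree $(-1)^{|D|}$.
\end{proof}

\medskip
\textbf{5. The lower bounds.} Fix a matching $M$. Let $\cT_M$ be the set of maximal thick simplices with $M(\sigma)=M$, and let $W_M$ be their total volume. Call a coordinate \emph{unmatched} if it belongs to no pair of $M$.

The vectors $e_j+e_{j'}$ for $\{j,j'\}\in M$, together with the $e_j$ for unmatched $j\in\{1,\dots,m\}$, form a basis of $E_M$. Enumerate them as $w_1,\dots,w_d$, starting with those that lie in $\R^n$. For $s\in\{\pm1\}^d$ put
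\[ \alpha_s=\sum_{i=1}^ds_i\,\varepsilon^i\,w_i . \]
Every $\sigma\in\cT_M$ is also a basis of $E_M$. For $v\in\sigma$ let $i(v)$ be the least $i$ with $\beta_v(w_i)\ne0$. Take $\varepsilon>0$ so small that, for all $\sigma$, $v$ and $s$,
\begin{equation}\label{sign}
\operatorname{sign}\beta_v(\alpha_s)=s_{i(v)}\operatorname{sign}\beta_v(w_{i(v)}).
\end{equation}

Let $\sigma\in\cT_M$ and $g\in G(\sigma)$. We call the pair $(\sigma,g)$ \emph{$s$-good} if every unmatched $j\in J$ satisfies at least one of the following conditions:
\begin{itemize}
\item[(i)] $j\in\supp\gamma(g)$;
\item[(ii)] both signs occur among the numbers $\beta_v(\alpha_s)$ with $v\in\sigma$, $v_j>0$.
\end{itemize}

\begin{claim}\label{few}
For every $s$, the number of $s$-good pairs is at most $\delta$.
\end{claim}

\begin{proof}
Goodness depends on $g$ only through its carrier. Fix a central $\gamma$, and let $\mathcal S$ be the set of $\sigma\in\cT_M$ that occur in an $s$-good pair with carrier $\gamma$. By \eqref{stanley} and \eqref{box} it suffices to prove that $|\mathcal S|\le\dim I_\gamma$.

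Let $\sigma\in\mathcal S$. If $b\in D(\sigma)$ has the private coordinate $j$, then $\beta_b(a)=a_j$. This is $0$ for $a=o$ and is an integer for $a\in\Z^m$. So $D(\sigma)\cap\gamma=\varnothing$. Put
\[ F_\pm(\sigma)=D(\sigma)\cup\{v\in\sigma\setminus\gamma:\ \pm\beta_v(\alpha_s)>0\}. \]
Both simplices $\gamma\cup F_\pm(\sigma)$ are covering. Indeed, $\hP$ covers the coordinates outside $J$, the set $D(\sigma)$ covers the matched ones, and (i) or (ii) takes care of the rest. Hence $x^{F_+(\sigma)}\in I_\gamma$, and for $\sigma,\sigma'\in\mathcal S$ we may define
\[ \Delta(\sigma,\sigma')=\text{the degree of }x^{F_+(\sigma)}\text{ on }V\bigl(\gamma\cup F_-(\sigma')\bigr). \]
We show that this matrix is triangular with non-zero diagonal.

The sets $F_\pm(\sigma)$ have union $\sigma\setminus\gamma$ and intersection $D(\sigma)$. So $\Delta(\sigma,\sigma)$ is a positive multiple of the degree of $x^{D(\sigma)}$ on $V(\sigma)$. It is non-zero by Claim~\ref{structure}(c).

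Put $\varphi(\sigma)=\sum_{v\in\sigma\setminus\{\hP\}}\beta_v(\alpha_s)(1-\eta h(v))$. For all $u\in Q$ we have
\begin{equation}\label{level}
u(\alpha_s)=\varphi(\sigma)+\sum_{v\in\sigma\setminus\{\hP\}}\beta_v(\alpha_s)\,y_v(u).
\end{equation}
Suppose $\Delta(\sigma,\sigma')\ne0$. Then the two orbit closures meet, so $\gamma\cup F_+(\sigma)\cup F_-(\sigma')\in\cT$. Let $u\in Q$ correspond to this simplex by \eqref{dual}. The terms of the sum in \eqref{level} are then non-positive for $\sigma$ and non-negative for $\sigma'$. Hence
\[ \varphi(\sigma')\le u(\alpha_s)\le\varphi(\sigma). \]
If $\varphi(\sigma')=\varphi(\sigma)$, then $y_v(u)=0$ for all $v\ne\hP$ in $\sigma\cup\sigma'$, since no coefficient $\beta_v(\alpha_s)$ vanishes. Then $\sigma\cup\sigma'$ is linearly independent. As $\sigma$ and $\sigma'$ are both bases of $E_M$, they coincide.

So $\Delta$ is triangular when $\mathcal S$ is ordered by $\varphi$. The elements $x^{F_+(\sigma)}$ of $I_\gamma$ are therefore linearly independent.
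\end{proof}

\begin{claim}\label{many}
Let $r$ be the number of unmatched $j\in J$ with $j\le n$, and let $\sigma\in\cT_M$. If $s\in\{\pm1\}^d$ and $g\in G(\sigma)$ are chosen uniformly and independently, then $(\sigma,g)$ is $s$-good with probability at least $2^{-r}$.
\end{claim}

\begin{proof}
Let $j\in J$ be unmatched, say $e_j=w_k$, and let $S_j=\{v\in\sigma:v_j>0\}$. We have
\begin{equation}\label{two}
\sum_{v\in S_j}v_j\ge2 .
\end{equation}
Otherwise $j$ would be private to a vertex $b$ with $b_j=1$, so that either $b$ would be a unit apex or $j$ would be matched. Comparing $j$-th coordinates gives
\begin{equation}\label{column}
\sum_{v\in S_j}\beta_v(w_i)\,v_j=\begin{cases}1&\text{if }i=k,\\0&\text{if }i\ne k.\end{cases}
\end{equation}
So $i_0=\min_{v\in S_j}i(v)$ is at most $k$. There are three cases.

\textbf{a)} $i_0<k$. By \eqref{column}, the numbers $\beta_v(w_{i_0})$, $v\in S_j$, take both signs. By \eqref{sign}, condition (ii) holds for every $s$.

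Every $j>n$ falls under this case. Indeed, $v_j=1$ on $S_j$, so by \eqref{two} there are distinct $v,v'\in S_j$. Their difference lies in $E_M\cap\R^n$, which is spanned by vectors $w_i$ with $i<k$. Since $\beta_v(v-v')=1$, we get $i(v)<k$.

\textbf{b)} $i_0=k$, and $i(v')>k$ for some $v'\in S_j$. Fix such a $v'$. By \eqref{sign}, condition (ii) holds whenever $s_ks_{i(v')}$ has one prescribed value.

\textbf{c)} $i(v)=k$ for all $v\in S_j$. If the numbers $\beta_v(w_k)$, $v\in S_j$, take both signs, then (ii) always holds. Otherwise they all lie strictly between $0$ and $1$, by \eqref{two} and \eqref{column}. In that event fix one $v\in S_j$. Condition (i) holds whenever $\beta_v(g)\ne0$.

Altogether we obtain $r_1$ requirements on $s$ from b) and $r_2$ requirements on $g$ from c). They belong to distinct indices $k$, and $r_1+r_2\le r$. Each requirement on $s$ prescribes $s_k$ in terms of a sign with a larger index. So all of them hold with probability $2^{-r_1}$.

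For the requirements on $g$, replace $g$ by $g'=g+\sum_it_iw_i$, with independent uniform $t_i\in\{0,1\}$. Then $g'$ is still uniform in $G(\sigma)$. Reveal $g,t_d,t_{d-1},\dots,t_1$ in this order. For the requirement with index $k$, the value $\beta_v(g')$ does not depend on the $t_i$ with $i<k$, because $i(v)=k$. Since $\beta_v(w_k)\notin\Z$, at least one of the two values of $t_k$ makes it non-zero. So all these requirements hold with probability at least $2^{-r_2}$. The claim follows from the independence of $s$ and $g$.
\end{proof}

By Claim~\ref{many}, the expected number of $s$-good pairs is at least $2^{-r}W_M$. By Claim~\ref{few} it is at most $\delta$. Since $r\le\min(c,\,q-2|M|)$, we obtain
\[ W_M\le2^{\min(c,\ q-2|M|)}\,\delta . \]
By Claim~\ref{structure}(b), $\cT_\varnothing$ is the set of full-dimensional thick simplices. So $M=\varnothing$ gives item \ref{it1}.

Summing over all matchings gives $W\le a_q\delta$, where $a_q=\sum_M2^{q-2|M|}$. We have $a_0=1$, $a_1=2$ and $a_q=2a_{q-1}+(q-1)a_{q-2}$. By induction $a_q\le(q+1)!$. Together with step 2 this proves item \ref{it2}, and hence the theorem. \qed

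\begin{corollary}
Let $\Gamma_k\subset\Gamma'_k$, $k=1,\dots,p$, be convenient Newton polyhedra in $\R^n_{\ge0}$ not containing $0$. Add the new vertices one at a time, in any order, and triangulate each added region as in Section~\ref{poly}. Then the full-dimensional simplices that are not pyramids of height one over a coordinate hyperplane have total normalized volume at most
\[ 2^{n-1}\bigl(\nu(\Gamma)-\nu(\Gamma')\bigr). \]
Moreover, $\nu(\Gamma)=\nu(\Gamma')$ if and only if no step produces a thick simplex.
\end{corollary}

\begin{proof}
At each step $c\le n-1$. Apply items \ref{it1} and \ref{it3} and sum over the steps.
\end{proof}

\begin{remark}
For $p=1$ and $P=0$ we have $\nu(\Gamma^P)=0$, so the theorem estimates the Newton number itself: $\nu(\Gamma)\ge2^{-n}W_{\mathrm{top}}$ and $W/(n+1)!\le\nu(\Gamma)\le2^nW$. The first inequality is an equality for $x_1^2+\dots+x_n^2$, when $\cA$ is the set of vertices.
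\end{remark}

\end{document}
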